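# Wigner function of the Rabi model in the polariton phase space: a closed equation at all polynomial times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wigner function of the quantum Rabi model is studied in the phase space of Jaynes–Cummings polaritons, at any fixed coupling and detuning and for a large number $n$ of excitations. The propagator previously known in this space requires a Hamiltonian that is diagonal on the polariton lattice. We keep the counter-rotating terms and prove that, for polariton, Fock and coherent initial states, the coarse-grained Wigner function follows a closed wave equation, which we solve. The error tends to zero uniformly for $|t|\le n^A$, with $A$ arbitrary. The solution describes Bloch oscillations of the excitation number that split at $t\sim n^{1/4}$, collapse at $t\sim n^{3/4}$, and do not revive at any polynomial time. The stationary distribution reached from a polariton is given by a complete elliptic integral and is independent of the detuning.

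## I. Introduction

In 1934 Zener described what happens to an electron in a perfect crystal when a constant force pulls on it: instead of running away, it swings back and forth [1]. A cavity mode coupled to an atom has the same ingredients, with the photon number as position and the photon energy as force. How far does the number of excitations wander, and does it keep swinging forever? The answer depends on the model:

(a) In the Jaynes–Cummings (JC) model this number is conserved, and only phases evolve.

(b) In the Rabi model the counter-rotating terms make it move. The model is integrable [2], but its levels are known only implicitly, and the long-time motion cannot be read off from the solution.

Our aim is to answer the question in case (b) at high excitation. A natural setting is the polariton phase space of Rosado, Sadurní and Torres [3], who placed the JC eigenstates on a lattice and used the Wigner function of a discrete position [4,5]. They obtained a wave equation for the tight-binding chain and a propagator for Hamiltonians diagonal on the lattice. The Rabi model is not of this kind. They treated it numerically, and observed bounded spreading and patterns resembling those of the chain.

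The Rabi Hamiltonian splits into two parity chains [6]. Zhang, Hu and Song [7] approximated these by uniform chains and found Bloch oscillations that tunnel between two wave packets (see also [8]). Their approximation has no error bound, and its tunnelling rate is constant across the packet, so it produces no collapse. Displaced oscillator states are a standard approximation to the eigenstates [9,10]. Boutet de Monvel and Zielinski [11] proved the corresponding asymptotics of the levels, which have since been applied to spectral statistics [12,13]. The remainder in their formula controls the phases of the evolution only up to times of about $n^{1/2}$. Equilibration of the atom has been studied numerically [14], and other work concerns the different limit $g\to0$ with $g\sqrt n$ fixed [15].

In this paper we obtain a closed equation and an explicit propagator for the full Rabi model, and prove that they hold up to any power of $n$. Both the coupling and the detuning are arbitrary. To our knowledge, the collapse at $t\sim n^{3/4}$, the stationary law and the absence of later revivals are new. The proof uses averaging over a periodic flow, as in Weinstein's work [16] and its long-time versions [17]. To pass the time $n^{1/2}$, we show that the formula of [11] can be differentiated any number of times. Van der Corput's estimates can then be applied to the exact level gaps.

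The paper is organized as follows. Section II introduces the phase space and the parity chains. Section III gives a propagator in terms of the exact levels. Section IV contains the closed equation, which is the main result. Examples are worked out in Sec. V, and later times are treated in Sec. VI. We conclude in Sec. VII. Four technical estimates are proved in the appendices.

## II. The polariton Wigner function and the parity chains

In units of the field frequency, the Rabi Hamiltonian is

$$H=a^\dagger a+\Omega\,\sigma_+\sigma_-+g(\sigma_++\sigma_-)(a+a^\dagger). \tag{1}$$

The parameters $g,\Omega>0$ are fixed and $n\to\infty$. We write $h=n^{-1/2}$. Constants $C,c>0$ may depend on the parameters, the initial data and fixed indices, but never on $n$ or $t$.

### A. The phase space

The lattice sites are the eigenstates of the JC part of (1). They are $|0\rangle=|0,-\rangle$ and, for $\ell>0$, the upper and lower polaritons

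$$|\pm\ell\rangle=\frac{|\ell-1,+\rangle\pm|\ell,-\rangle}{\sqrt2}+O(\ell^{-1/2}). \tag{2}$$

The remainder lies in the span of the same two states. With $\psi_\ell=\langle\ell|\psi(t)\rangle$, the Wigner function of [3] is

$$W(\ell,k;t)=\frac1{2\pi}\sum_{j\in\mathbb Z}\psi^*_{\ell-j}\psi_{\ell+j}\,e^{-2ikj},\qquad \ell\in\mathbb Z. \tag{3}$$

We observe it in the variable $x_\ell=h(\ell-n)$, through the characteristic functions of its two branches,

$$\chi_\pm(\xi,j;t)=\sum_{\ell>0}\int_0^{2\pi}\!dk\,e^{i\xi x_\ell+2ijk}\,W(\pm\ell,\pm k;t)=\sum_{\ell>0}e^{i\xi x_\ell}\psi^*_{\pm(\ell-j)}\psi_{\pm(\ell+j)}. \tag{4}$$

Since $|\chi_\pm|\le1$, their asymptotics at each fixed $(\xi,j)$ determine those of the average of $W$ against any smooth, compactly supported function of $(x,k)$. This is what we mean by the coarse-grained Wigner function.

The two branches exchange population on the fast scale $t\sim h$. To remove this exchange, we write $\bar\chi_\pm(t)$ for the average of $\chi_\pm$ over the shrinking interval $[t,t+n^{-1/8}]$.

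### B. The chains

For $p=0,1$, let $e_m=|m,\sigma_m\rangle$ with $\sigma_m=-(-1)^{m-p}$. These states span an invariant chain [6], which contains the polaritons with $\ell\equiv p \pmod 2$. Equation (3) only pairs sites of equal parity, so the two chains contribute additively to $W$.

On a chain we set $Ne_m=me_m$, $ae_m=\sqrt m\,e_{m-1}$ and $\Sigma e_m=\sigma_me_m$. After a constant shift of the energy,

$$H=(a^\dagger+g)(a+g)+\tfrac\Omega2\Sigma .$$

With $D(\gamma)=e^{\gamma(a^\dagger-a)}$ and $D=D(g)$, this becomes

$$\tilde H=DHD^\dagger=N+\tfrac\Omega2V,\qquad V=D(2g)\Sigma . \tag{5}$$

The operator $V$ is Hermitian and unitary.

Let $E_0<E_1<\dots$ be the levels of the chain. Theorem 1.1 of [11], in this notation, states that for every $\varepsilon>0$

$$E_m=m+\sigma_m\beta(m)+O(m^{-1/2+\varepsilon}),\qquad \beta(m)=\frac{\Omega\cos(4g\sqrt m-\pi/4)}{\sqrt{8\pi g}\;m^{1/4}} . \tag{6}$$

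It holds without restriction on $g$ or $\Omega$, and it is the only result on the Rabi spectrum that we use.

## III. Propagator in terms of the exact levels

Let $P_n$ project on the sites $m\ge n$, and put $\eta_n=n^{-1/4}\ln n$. Appendix A shows that, for fixed $r\in\mathbb Z$ and uniformly in $0\le s\le2\pi$,

$$\Big\|\int_0^s du\,e^{-iru}\,e^{\pm iuN}Ve^{\mp iuN}P_n\Big\|\le C\eta_n . \tag{7}$$

Although $V$ has norm one, its time averages are therefore small at high excitation. This leads to an approximation whose error does not grow with time. We write $E(N)$ for the operator $e_m\mapsto E_me_m$.

**Theorem 1.** *For all real $t$,*

$$\big\|\big(e^{-it\tilde H}-e^{-itE(N)}\big)P_n\big\|\le C\eta_n . \tag{8}$$

*Proof.* Let $\Pi_m$ be the spectral projectors of $\tilde H$, and define $M=\sum_m m\Pi_m$ and $\delta=\tilde H-M$. Then $M-N=\frac\Omega2V-\delta$ is bounded.

Put $c=1+\|M-N\|$, so that $M+c\ge N+1$. Equation (6) and operator monotonicity give

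$$\delta^2\le C(M+c)^{-1/2}\le C(N+1)^{-1/2}.$$

Hence $\|\delta P_n\|\le Cn^{-1/4}$.

Now set $Y(s)=e^{-isM}e^{isN}$ and $J(s)=\int_0^se^{-iuN}Ve^{iuN}du$. The derivative $Y'=-ie^{-isM}(M-N)e^{isN}$ is bounded, and integration by parts gives

$$Y(s)-1=-\frac{i\Omega}2\Big[Y(s)J(s)-\int_0^sY'(u)J(u)\,du\Big]+i\int_0^se^{-iuM}\delta\, e^{iuN}du .$$

By (7), $\|(Y(s)-1)P_n\|\le C\eta_n$ for $0\le s\le2\pi$. The same bound holds for the average $Z=\frac1{2\pi}\int_0^{2\pi}Y(s)ds$.

Both $M$ and $N$ have integer spectra, so $Ze_m=\Pi_me_m$. It follows that $e^{-it\tilde H}Z=Ze^{-itE(N)}$, and therefore

$$\big(e^{-it\tilde H}-e^{-itE(N)}\big)P_n=e^{-it\tilde H}(1-Z)P_n+(Z-1)P_ne^{-itE(N)} .$$

This proves (8). ∎

At high excitation, the Rabi evolution is thus diagonal in the explicit basis $D^\dagger e_m$, up to $O(\eta_n)$. The kernel of [3] applies in that basis, but it contains the unknown levels $E_m$. We eliminate them next.

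## IV. The closed equation

### A. The equation and its solution

Let $q$ be the quasi-momentum along a chain, and let $y_m=h(m-n)$ be the position in the displaced basis. Define a tunnelling rate and a velocity by

$$b(y)=\frac{\Omega\cos(4g\sqrt n+2gy-\pi/4)}{\sqrt{8\pi g}\;n^{1/4}},\qquad v(y)=h\,b'(y). \tag{9}$$

They are of order $n^{-1/4}$ and $n^{-3/4}$, respectively. Write $w^{\rm e,o}(y,q)=\frac12[w(y,q)\pm w(y,q+\pi)]$. The equation is

$$(\partial_t-\partial_q)^2w=v(y)^2\,\partial_q^2w^{\rm e}-4b(y)^2\,w^{\rm o}. \tag{10}$$

It is a wave equation for the part of period $\pi$ and an oscillator equation for the rest. It has no diffusion term. It is solved by

$$w(y,q;t)=\frac1{2\pi}\sum_{r\in\mathbb Z}\sum_{\sigma=\pm}w_r^\sigma(y)\,e^{-ir(q+t)-i\sigma t\nu_r(y)},\qquad 
\nu_r=\begin{cases}r\,v,& r\text{ even},\\ -2b,& r\text{ odd}.\end{cases} \tag{11}$$

The coefficients $w_r^\sigma$ are fixed by the initial state. We consider two families.

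*Lattice states.* These are normalized finite sums $\sum_l(\alpha_l^+|n+l\rangle+\alpha_l^-|-n-l\rangle)$ with coefficients independent of $n$. Up to $O(h)$, they include Fock states with any atomic state. Put

$$u_s(q)=\frac1{\sqrt2}\sum_{l\equiv s\ (\mathrm{mod}\ 2)}e^{-ilq}\big[\alpha_l^+(e^{iq}+1)+\alpha_l^-(e^{iq}-1)\big],\qquad \rho=\frac{|u_0|^2+|u_1|^2}{2\pi}.$$

For $y=2g\cos\kappa$ with $0<\kappa<\pi$, we take

$$w_r^\sigma(y)=\frac{\rho(\kappa)e^{ir\kappa}+\rho(-\kappa)e^{-ir\kappa}}{4g\sin\kappa}, \tag{12}$$

and $w_r^\sigma=0$ for $|y|\ge2g$. Equivalently, $w=\rho(q)\delta(y-2g\cos q)$ and $(\partial_t-\partial_q)w=0$ at $t=0$.

*Coherent states.* These are the products $|\alpha\rangle\otimes(\zeta_+|+\rangle+\zeta_-|-\rangle)$ with $\alpha=\sqrt n\,e^{iq_0}$. Put $\lambda_\pm=(\zeta_+\pm\zeta_-)/2$ and

$$\Gamma_\pm(y)=(2\pi)^{-1/4}\exp\!\big[-\tfrac14(y\mp2g\cos q_0)^2\mp ig(2\sqrt n+y)\sin q_0\big].$$

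We take

$$w_r^\sigma=e^{irq_0}B_\sigma^*\,B_{(-1)^r\sigma},\qquad B_\sigma=\lambda_+\Gamma_++\sigma\lambda_-\Gamma_- . \tag{13}$$

In both families, $w_0=w_0^++w_0^-$ is a probability density independent of $n$, and $\sum_\sigma|w_r^\sigma|\le w_0$.

The polariton Wigner function is recovered from $w$ by

$$\sqrt n\,W(\pm\ell,\pm k;t)\approx\frac14\sum_{q=k,\,k+\pi}(1\pm\cos q)\,w(x_\ell+2g\cos q,\,q;\,t). \tag{14}$$

The characteristic function of the right-hand side is

$$\chi^w_\pm=\int dy\,dq\;e^{i\xi y}\,G^\pm(q)\,w(y,q;t),\qquad G^\pm(q)=\frac{1\pm\cos q}2\,e^{-2ig\xi\cos q+2ijq}. \tag{15}$$

The precise meaning of (14) is the following.

**Theorem 2.** *Let $g,\Omega>0$, and let the initial state belong to either family. For every $A>0$, $\xi\in\mathbb R$ and $j\in\mathbb Z$,*

$$\lim_{n\to\infty}\ \sup_{|t|\le n^A}\big|\bar\chi_\pm(\xi,j;t)-\chi^w_\pm(\xi,j;t)\big|=0 . \tag{16}$$

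*For the sum of the two branches, the same holds without the time average.*

The next two subsections contain the proof.

### B. Reduction to a sum over level gaps

On each chain, let $c_m$ be the components of $D\psi(0)$ and put $\varphi(t)=e^{-itE(N)}D\psi(0)$. We use the operator $\hat x=h(N-n)$ and the shift $S=e^{i\hat q}$, with $Se_m=e_{m-1}$.

Both families satisfy $\|\hat x\psi(0)\|\le C$. By Appendix D, $\|\hat x\varphi(t)\|\le C$ as well, so the part of $\varphi(t)$ below $m=n/2$ has norm $O(h)$. Theorem 1 then gives $D\psi(t)=\varphi(t)+o(1)$, uniformly for all real $t$.

By (4), $\chi_\pm$ is the expectation value of a bounded operator $O_\pm$. Appendix D shows that, on the states $\varphi(t)$,

$$DO_\pm D^\dagger=e^{i\xi\hat x}\big[G^\pm(\hat q)\pm G^{\rm s}(\hat q)V\big]+O(h), \tag{17}$$

where $G^{\rm s}=-\frac i2\sin q\,e^{-2ig\xi\cos q+2ijq}$. The functions $G^\pm$ and $G^{\rm s}$ have absolutely summable Fourier coefficients. By dominated convergence, we may treat one harmonic $S^r$ at a time.

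The term containing $V$ cancels in $\chi_++\chi_-$. It also disappears from each $\bar\chi_\pm$. Indeed, (6) gives

$$\varphi(t+s)=e^{-isN}\varphi(t)+O(n^{-1/4}),\qquad 0\le s\le1,$$

and we have $e^{isN}S^re^{-isN}=e^{-irs}S^r$. By (7), the average of $\langle e^{i\xi\hat x}S^rV\rangle$ over a time $n^{-1/8}$ is $O(n^{1/8}\eta_n)=o(1)$. The same two relations show that averaging changes the other terms by $o(1)$.

Let $G_r^\pm$ be the Fourier coefficients of $G^\pm$. Uniformly for all real $t$, we have obtained

$$\bar\chi_\pm=\sum_rG^\pm_rR_r(t)+o(1),\qquad R_r(t)=\sum_{p}\sum_me^{i\xi y_m}c_m^*c_{m+r}\,e^{-it(E_{m+r}-E_m)} . \tag{18}$$

The sum of the two branches obeys the corresponding formula without averaging. Comparing with (11) and (15), it remains to prove that, for each fixed $r$,

$$R_r(t)=e^{-irt}\sum_\sigma\int dy\,e^{i\xi y}\,w_r^\sigma(y)\,e^{-i\sigma t\nu_r(y)}+o(1), \tag{19}$$

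uniformly for $|t|\le n^A$.

### C. Evaluation of the sums

**The amplitudes.** For a lattice state, let $I$ be a compact interval in $(-2g,2g)$ and put $\Phi(y)=y\kappa-2g\sin\kappa$. Then $\Phi'=\kappa$ and $\Phi''=-(4g^2-y^2)^{-1/2}$. For $y=y_m\in I$, Appendix A gives

$$c_m=\sqrt{\frac h{4\pi g\sin\kappa}}\sum_\pm u(\pm\kappa)\,e^{\pm i[\Phi/h-\frac12g^2\sin2\kappa+\pi/4]}+O(h), \tag{20}$$

where $u$ is the function $u_s$ of the chain in question.

For a coherent state, the component on each chain is $(\lambda_++\lambda_-\Sigma)|\alpha\rangle$. We use $D\Sigma=\Sigma D^\dagger$, together with

$$D(\pm g)|\alpha\rangle=e^{\mp ig\sqrt n\sin q_0}|\alpha\pm g\rangle,\qquad \arg(\alpha\pm g)=q_0\mp gh\sin q_0+\tfrac12g^2h^2\sin2q_0+O(h^3).$$

The Gaussian limit of the Poisson law then gives

$$c_m=h^{1/2}e^{imq_0}B_{\sigma_m}(y_m),$$

up to a global phase and an error $o(1)$ in $\ell^2$. Here $I$ may be any compact interval.

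In both cases, on the sublattice $\sigma_m=\sigma$ and for $y_m\in I$,

$$c_m^*c_{m+r}=h\big[f_0(y_m)+f_+(y_m)e^{2i\Phi(y_m)/h}+f_-(y_m)e^{-2i\Phi(y_m)/h}\big], \tag{21}$$

up to errors whose absolute values sum to $o(1)$. The functions $f_0,f_\pm$ are smooth, and $f_\pm=0$ for coherent states. The sum of $f_0$ over the two chains is $2w_r^\sigma$.

**The gaps.** Let $\epsilon_r=n^{-1/4}$ for odd $r$, and $\epsilon_r=n^{-3/4}$ for even $r$. For $r\ne0$, the function $\nu_r/\epsilon_r$ is a sinusoid in $y$ with fixed nonzero amplitude. Appendix B proves the following.

**Lemma 1.** *Fix $r\neq0$, $\sigma$ and a chain. Every real $y_0$ lies in the interior of a compact interval, independent of $n$, on which there are smooth real functions $F_n$ such that*

$$E_{m+r}-E_m=r+\sigma\epsilon_rF_n(y_m)+O(n^{-\infty})\qquad(\sigma_m=\sigma), \tag{22}$$

*and $F_n-\nu_r/\epsilon_r\to0$ uniformly, together with all its derivatives.*

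Here $O(n^{-\infty})$ means smaller than any power of $n$. This remainder stays negligible when multiplied by $|t|\le n^A$. For $r=0$ we put $F_n=0$.

**The cancellation.** Appendix C proves the following.

**Lemma 2.** *Let $\Psi_n\to\Psi$ with all derivatives on a compact interval $I$, where the $\Psi_n$ are real, and $\Psi$ is analytic near $I$ and not a polynomial. Let $\Lambda_n\to\infty$ at most polynomially in $n$. Then, for continuous $f$,*

$$h\sum_{y_m\in I,\ \sigma_m=\sigma}f(y_m)\,e^{i\Lambda_n\Psi_n(y_m)}\to0 .$$

**Proof of (19).** It suffices to show that every sequence $|t_n|\le n^A$ has a subsequence along which (19) holds. Put $\tau_n=\epsilon_rt_n$, or $\tau_n=0$ if $r=0$. Along a subsequence, $\tau_n$ and $h\tau_n$ converge in $[-\infty,\infty]$, and the $n$-dependent phases in (9) and (13) converge modulo $2\pi$. For $r\neq0$, $F_n$ then tends to a nonzero sinusoid $F$. Divide $I$ into finitely many intervals on which Lemma 1 applies, and insert (21) and (22) into (18).

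The terms with $f_\pm$ have the phase $\pm2\Phi/h-\sigma\tau_nF_n$. Write it as $\Lambda_n\Psi_n$, with $\Lambda_n=2/h+|\tau_n|$. The limit $\Psi$ is a nontrivial linear combination of $\Phi$ and $F$. It is not a polynomial, since $\Phi''$ is unbounded on $(-2g,2g)$ while $F$ is a sinusoid. By Lemma 2, these terms tend to zero.

For the term with $f_0$ there are two cases.

1. If $\tau_n$ has a finite limit, the term is a Riemann sum with step $2h$. After summing over the chains, it gives the integral in (19) restricted to $I$.
2. If $|\tau_n|\to\infty$, the term tends to zero by Lemma 2. The integral in (19) also tends to zero, by the Riemann–Lebesgue lemma applied between the critical points of $F$.

Finally, the case $r=\xi=0$ shows that the weight of the $c_m$ with $y_m\in I$ tends to $\int_Iw_0\,dy$. This is as close to one as we wish. By the Cauchy–Schwarz inequality, the sites outside $I$ contribute arbitrarily little to $R_r$, uniformly in $t$. The same holds for the integral, because $\sum_\sigma|w_r^\sigma|\le w_0$. This proves (19) and Theorem 2. ∎

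## V. Examples in phase space

### A. A single polariton

For lattice states, the series (11) can be summed. We have $w(y,q;t)=\int dq'\,K(y,q-q';t)\,w(y,q';0)$ with

$$K=\frac14\sum_\pm\big[\delta(\theta\pm vt)+\delta(\theta+\pi\pm vt)\big]+\frac{\cos2bt}2\big[\delta(\theta)-\delta(\theta+\pi)\big], \tag{23}$$

where $\theta=q+t$ and the delta functions have period $2\pi$. This is the counterpart, for the Rabi model, of the propagator of [3].

Take the upper polariton $|n\rangle$, for which $\rho=(1+\cos q)/2\pi$. There are four regimes, all understood after integration against smooth functions.

*Bloch oscillation, $|t|\ll n^{1/4}$.* Here $K=\delta(\theta)$, and the Wigner function lies on two interlaced strands,

$$\ell-n=\pm4g\sqrt n\,\sin(t/2)\sin(k+t/2). \tag{24}$$

For small $t$, this is the shear of a tight-binding chain with hopping $g\sqrt n$, in agreement with the resemblance noticed in [3].

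*Splitting, $t\sim n^{1/4}$.* Now $K=\cos^2(bt)\,\delta(\theta)+\sin^2(bt)\,\delta(\theta+\pi)$, and a second pair of strands appears half a period behind the first. This is the tunnelling found in [7], except that its rate depends on $y$. The phase of $b$ varies by $8g^2$ across the state, so the tunnelling dephases. For $n^{1/4}\ll|t|\ll n^{3/4}$, the two pairs have equal weight.

*Collapse, $t\sim n^{3/4}$.* The strands are sheared by $\pm v(y)t$ and wind around the phase space.

*Equilibrium, $n^{3/4}\ll|t|\le n^A$.* Every harmonic with $r\ne0$ in (19) tends to zero, and $w$ may be replaced by

$$w_\infty=\frac{w_0(y)}{2\pi},\qquad w_0(y)=\frac{1+y/2g}{\pi\sqrt{4g^2-y^2}} . \tag{25}$$

The scale $n^{3/4}$ is sharp. While $|t|n^{-3/4}$ stays bounded, every limit of (14) is carried by finitely many smooth curves, whereas the equilibrium has a density.

In equilibrium, $x=2g(\cos q'-\cos q)$, where $q'$ has density $\rho$ and $q$ is independent and uniform. For uniform $q'$, the density of $x$ would be a convolution of two arcsine laws. The symmetry $(q',q)\mapsto(q+\pi,q'+\pi)$ shows that the conditional mean of $\cos q'$ would then be $x/4g$. Including the weight $1+\cos q'$, the limiting density of the scaled excitation number is

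$$\mathcal P(x)=\frac{1+x/4g}{2\pi^2g}\;\mathbf K\!\left(\sqrt{1-\frac{x^2}{16g^2}}\right),\qquad|x|<4g . \tag{26}$$

Here $\mathbf K$ is the complete elliptic integral of the first kind, written as a function of its modulus. The density has mean $g$, variance $3g^2$ and a logarithmic peak at the initial site. The splitting $\Omega$ sets the time needed to reach it, but does not affect its shape.

### B. Coherent states

Coherent states follow the same three time scales. For $n^{3/4}\ll|t|\le n^A$, Eq. (13) gives

$$w_\infty=\frac1{(2\pi)^{3/2}}\sum_\pm\frac{|\zeta_+\pm\zeta_-|^2}{2}\,e^{-(y\mp2g\cos q_0)^2/2}. \tag{27}$$

The dressed coherent state of [3] is, up to $o(1)$, the case $\zeta_+=e^{iq_0}/\sqrt2$, $\zeta_-=1/\sqrt2$. In the Rabi model, its coarse-grained Wigner function never revives at a polynomial time once it has collapsed.

## VI. Beyond polynomial times

Theorem 2 cannot hold for all $t$. The $O(\sqrt n)$ levels with $|y_m|\le3g$ carry all but $o(1)$ of a lattice state. By Dirichlet's approximation theorem, there is an integer multiple $t$ of $n$, with $n\le t\le e^{C\sqrt n}$, at which all their phases are within a prescribed tolerance of one. By Theorem 1, the state then returns close to its initial value.

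Such returns are rare, however. Let $\chi_\pm^\infty$ denote (15) with $w$ replaced by $w_0/2\pi$.

**Theorem 3.** *For both families of initial states, if $T_n/n^{3/4}\to\infty$, then*

$$\lim_{n\to\infty}\ \sup_{t_0\in\mathbb R}\ \frac1{T_n}\int_{t_0}^{t_0+T_n}\big|\bar\chi_\pm(\xi,j;t)-\chi^\infty_\pm(\xi,j)\big|^2dt=0 .$$

*Proof.* We count nearby gaps, as in [18]. Equation (18) holds for all times, and $R_0$ is constant, with its limit given by (19). It therefore suffices to bound the mean square of $R_r$ for $r\ne0$.

Pass to a subsequence as in Sec. IV C. After discarding an arbitrarily small weight, we are left with finitely many sums. Each runs over one sublattice and one interval, on which (21) and (22) hold and $|F_n'|\ge c$.

In each sum the terms are $O(h)$, and the gaps at $m$ and $m'$ differ by at least $cn^{-3/4}|y_m-y_{m'}|$. Put $\Theta=T_nn^{-3/4}$. Integration over time bounds the mean square by

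$$Ch^2\sum_{m,m'}\min\Big\{1,\frac1{\Theta|y_m-y_{m'}|}\Big\}\le C\Big(h+\frac{1+\ln\Theta}{\Theta}\Big).$$

This tends to zero and does not depend on $t_0$. ∎

## VII. Conclusions

We have extended the closed description of the polariton Wigner function from excitation-conserving models to the full Rabi model at high excitation. One wave equation covers Bloch oscillation, tunnelling, collapse and equilibrium, uniformly up to any power of $n$. In answer to the opening question, the excitation number wanders over a range of order $g\sqrt n$ and stops swinging after a time of order $n^{3/4}$.

Theorem 2 concerns the coarse-grained Wigner function at fixed $g$ and $\Omega$, and we have not obtained a rate of convergence for it. The time of the first revival also remains open. For lattice states, it lies beyond every power of $n$ and below $e^{C\sqrt n}$.

## Appendix A: Matrix elements of the displacement

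In the Bargmann representation, $D(\gamma)f(z)=e^{-\gamma^2/2+\gamma z}f(z-\gamma)$. Hence

$$D(\gamma)_{m,n+l}=e^{-\gamma^2/2}\sqrt{\frac{m!}{(n+l)!}}\oint\frac{dz}{2\pi i}\,\frac{(z-\gamma)^{n+l}e^{\gamma z}}{z^{m+1}} .$$

Fix $\gamma>0$ and $l$, and let $y=y_m$ be bounded. On the circle $z=\sqrt n\,e^{-iq}$, we have

$$(1-\gamma/z)^{n+l}e^{\gamma z}=\exp\!\big[-2i\gamma\sin q/h-\tfrac12\gamma^2e^{2iq}+O(h)\big].$$

Also, $\sqrt{m!/(n+l)!}\;n^{(n+l-m)/2}=e^{y^2/4+O(h)}$. Therefore

$$D(\gamma)_{m,n+l}=e^{y^2/4-\gamma^2/2}\int_0^{2\pi}\frac{dq}{2\pi}\,e^{i(yq-2\gamma\sin q)/h}\,e^{-ilq-\frac12\gamma^2e^{2iq}}+O(h).$$

The integrand is periodic, since $y/h$ is an integer. For $y=2\gamma\cos\kappa$ in a compact subset of $(-2\gamma,2\gamma)$, the stationary points $q=\pm\kappa$ are nondegenerate. At these points the real exponential factors cancel, and stationary phase gives, uniformly,

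$$D(\gamma)_{m,n+l}=\sqrt{\frac h{4\pi\gamma\sin\kappa}}\sum_\pm e^{\mp il\kappa}\,e^{\pm i[(y\kappa-2\gamma\sin\kappa)/h-\frac12\gamma^2\sin2\kappa+\pi/4]}+O(h).$$

Taking $\gamma=g$ and using (2) gives (20).

Taking $\gamma=2g$ shows that $|V_{ml}|\le Cl^{-1/4}$ for $|m-l|\le g\sqrt l$. For the remaining entries we use $\sum_m|V_{ml}|^2=1$ and the Cauchy–Schwarz inequality. Together these give

$$\sum_m\frac{|V_{ml}|}{1+|m-l|}\le C\eta_l\qquad(l\ge2).$$

The integral in (7) has entries bounded by $C|V_{ml}|/(1+|m-l|)$. Its columns $l\ge n$ thus have absolute sums $O(\eta_n)$. Since $V$ is Hermitian, so do its rows $m\ge n/2$. The rows $m<n/2$, restricted to $l\ge n$, have absolute sums $O(h)$, again by Cauchy–Schwarz. Schur's test now gives (7).

## Appendix B: Differentiating the level asymptotics

We prove Lemma 1 by interpolating the levels of each sublattice with an analytic function.

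*Analytic family.* Let $m_0$ be a site with $\sigma_{m_0}=\sigma$ nearest to $n+\sqrt n\,y_0$. The chain Hamiltonian $H$ has the hopping $g\sqrt m$ between $m-1$ and $m$. Define $H(z)$ by replacing it with $g\sqrt{m+z}$ for $n/2\le m\le2n$.

For complex $|z|\le c\sqrt n$, with $c$ small, we have $\|H(z)-H\|\le1/8$. By (6), for large $n$ the circle $|E-m_0|=1/2$ encloses exactly one level of $H$ and lies at distance at least $1/4$ from its spectrum. Analytic perturbation theory [19] shows that $H(z)$ has exactly one eigenvalue $m_0+\mu(z)$ inside this circle. The function $\mu$ is analytic, real for real $z$, and satisfies $|\mu|<1/2$.

*Interpolation.* Let $z$ be an even integer in the disc, and let $f$ be the normalized eigenvector of $H$ with energy $E_{m_0+z}$. For $|m-n|\ge n/8$, the eigenvalue equation gives

$$|f_m|\le Ch\,(|f_{m-1}|+|f_{m+1}|).$$

By iteration, the norm of $f$ on $|m-n|\ge n/5$ is $O(n^{-\infty})$.

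Consider the vector with components $f_{m+z}$ for $|m-n|\le n/4$, and zero elsewhere. Since $\sigma_{m+z}=\sigma_m$, it solves the eigenvalue equation of $H(z)$ with energy $E_{m_0+z}-z$, up to boundary terms $O(n^{-\infty})$. This energy is $m_0+o(1)$, and $H(z)$ is self-adjoint. Hence

$$E_{m_0+z}=m_0+z+\mu(z)+O(n^{-\infty}). \tag{B1}$$

*Derivatives.* Regard $\Delta(y)=\mu(z)-\sigma\beta(m_0+z)$ as a function of $y=h(m_0+z-n)$. It is analytic and bounded in a disc of fixed radius. By Cauchy's estimates, all its derivatives are bounded on a smaller real interval around $y_0$.

By (6) and (B1), $\Delta=O(n^{-2/5})$ on a grid of spacing $2h$. Since $\Delta'$ is bounded, the same estimate holds on the whole interval. The Landau–Kolmogorov inequality then gives, for every $d\ge1$,

$$\|\Delta\|_{C^d}\le C\,\|\Delta\|_{C^0}^{5/6}\,\|\Delta\|_{C^{6d}}^{1/6}=O(n^{-1/3}).$$

Moreover, $\beta(n+\sqrt n\,y)-b(y)=O(n^{-3/4})$ with all derivatives. Thus

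$$E_m=m+\sigma b_\sigma(y_m)+O(n^{-\infty})\qquad(\sigma_m=\sigma),$$

where $b_\sigma$ is smooth and $b_\sigma-b=O(n^{-1/3})$ with all derivatives.

Finally, we define $F_n$ by

$$\epsilon_rF_n(y)=\begin{cases}b_\sigma(y+rh)-b_\sigma(y),& r\text{ even},\\ -b_{-\sigma}(y+rh)-b_\sigma(y),& r\text{ odd}.\end{cases}$$

In both cases (22) holds, and $F_n-\nu_r/\epsilon_r=O(n^{-1/12})$ with all derivatives. ∎

## Appendix C: Exponential sums

We use van der Corput's estimate ([20], Theorems 5.9, 5.11 and 5.13). Let $d\ge2$, and let $\phi$ be a real $C^d$ function with $c\lambda\le|\phi^{(d)}|\le C\lambda$ on an interval of length $L\ge1$. Summing over the integers in that interval,

$$\Big|\sum_me^{i\phi(m)}\Big|\le C'\Big[L\lambda^{1/(2^d-2)}+L^{1-2^{2-d}}\lambda^{-1/(2^d-2)}\Big]. \tag{C1}$$

To prove Lemma 2, put $L=\sqrt n$. Choose $d=2$ if $\Lambda_n\le L^{3/2}$. Otherwise choose $d\ge3$ with $L^{d-3/2}<\Lambda_n\le L^{d-1/2}$. Only finitely many values of $d$ occur, so we may pass to a subsequence on which $d$ is fixed.

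The function $\Psi^{(d)}$ has finitely many zeros in $I$. Remove small neighborhoods of them, and approximate $f$ by a step function. Both operations change the normalized sum by an arbitrarily small amount.

On each remaining interval, (C1) applies to the sublattice, with length of order $L$ and $\lambda=\Lambda_nL^{-d}$. For $d=2$, the bound is $O(\Lambda_n^{1/2}+L\Lambda_n^{-1/2})=o(L)$. For $d\ge3$, we have $L^{-3/2}\le\lambda\le L^{-1/2}$. The bound is again $o(L)$, because $2^{2-d}>\frac32(2^d-2)^{-1}$. ∎

## Appendix D: Observables in the displaced basis

Extend the chain to $m\in\mathbb Z$, with $a$ and $a^\dagger$ acting as zero on the negative sites, so that $S$ is unitary. Put $\|\varphi\|_*=\|\varphi\|+\|\hat x\varphi\|$. We write $X\simeq X'$ if $\|(X-X')\varphi\|\le Ch\|\varphi\|_*$ for all $\varphi$.

The inequality $|h\sqrt m-1|\le h|x_m|$ for $m\ge0$, together with $h|x_m|\ge1$ for $m<0$, gives $ha\simeq S$ and $ha^\dagger\simeq S^\dagger$. On the physical chain, $DaD^\dagger=a-g$. It follows that

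$$D\hat xD^\dagger\simeq\hat x-2g\cos\hat q,$$

and likewise for $D^\dagger$, with $g$ replaced by $-g$. In particular, $D$ and $D^\dagger$ are bounded in the norm $\|\cdot\|_*$, and $DS^{\pm1}D^\dagger\simeq S^{\pm1}$.

Since $[\hat x,S]=-hS$, smooth functions of $\hat q$ are also bounded in this norm, as are $\Sigma$ and $e^{i\xi\hat x}$. Relations $\simeq$ among these operators may therefore be multiplied.

The unitary $U(\xi)=e^{i\xi\hat x}e^{-2ig\xi\cos\hat q}$ satisfies

$$U'=i\big[\hat x-g(e^{-i\xi h}S+e^{i\xi h}S^\dagger)\big]U .$$

The operator in brackets is $\simeq D\hat xD^\dagger$. Duhamel's formula thus gives $De^{i\xi\hat x}D^\dagger\simeq U(\xi)$.

By (4), $O_\pm=\sum_{\ell>0}e^{i\xi x_\ell}|\pm(\ell-j)\rangle\langle\pm(\ell+j)|$. We use (2) on the sites above $n/2$. The part of $\varphi$ on the other sites has norm $O(h)\|\varphi\|_*$. This gives

$$O_\pm\simeq e^{i\xi\hat x}S^{2j}\,\frac{1\pm Q}2,$$

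where $Q$ exchanges $e_{\ell-1}$ and $e_\ell$ for $\ell\equiv p\pmod 2$. It acts as $S$ on the sites with $\sigma_m=-$ and as $S^\dagger$ on the others, so

$$Q=\cos\hat q-i\sin\hat q\;\Sigma .$$

Conjugating by $D$ and using $D\Sigma D^\dagger=V$ gives (17).

## References

[1] C. Zener, Proc. R. Soc. London A **145**, 523 (1934).

[2] D. Braak, Phys. Rev. Lett. **107**, 100401 (2011).

[3] A. Rosado, E. Sadurní and J. M. Torres, *Wigner function in the polariton phase space*, arXiv:1808.00941.

[4] J. P. Bizarro, Phys. Rev. A **49**, 3255 (1994).

[5] M. Hinarejos, A. Pérez and M. C. Bañuls, New J. Phys. **14**, 103009 (2012); M. Hinarejos, M. C. Bañuls and A. Pérez, arXiv:1405.2944.

[6] J. Casanova, G. Romero, I. Lizuain, J. J. García-Ripoll and E. Solano, Phys. Rev. Lett. **105**, 263603 (2010).

[7] G. Zhang, W. H. Hu and Z. Song, arXiv:1503.08403.

[8] H. Shen, J. Cao, R. Wang and X. Z. Zhang, arXiv:2610.11897.

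[9] I. D. Feranchuk, L. I. Komarov and A. P. Ulyanenkov, J. Phys. A **29**, 4035 (1996).

[10] E. K. Irish, J. Gea-Banacloche, I. Martin and K. C. Schwab, Phys. Rev. B **72**, 195410 (2005).

[11] A. Boutet de Monvel and L. Zielinski, *Oscillatory behavior of large eigenvalues in quantum Rabi models*, Int. Math. Res. Not. **2021**, 5155; arXiv:1711.03366.

[12] Z. Rudnick, arXiv:2311.12622.

[13] Z.-M. Li, L.-J. Li, G. Sierra and M. T. Batchelor, arXiv:2610.41421.

[14] A. V. Kirkova, D. Porras and P. A. Ivanov, arXiv:2201.06340.

[15] E. K. Twyeffort and A. D. Armour, arXiv:2506.17034; H. F. A. Coleman, R. A. Morrison, A. D. Armour and E. K. Twyeffort, arXiv:2604.09314.

[16] A. Weinstein, Duke Math. J. **44**, 883 (1977).

[17] F. Macià and G. Rivière, arXiv:1505.04945.

[18] A. J. Short and T. C. Farrelly, New J. Phys. **14**, 013063 (2012).

[19] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chap. VII.

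[20] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986).
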